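\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,latexsym}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\Hy}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}: }{\ $\Box$\par\medskip}

\begin{document}

\title{\bf Mean Curvature Flow for Generalized Isoparametric Foliations in Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Yang proved in \cite{LY} that the mean curvature flow of an isoparametric submanifold of a hyperbolic space is ancient, and they determined its limits. We extend their theorem to all leaves of all singular Riemannian foliations with closed leaves and basic mean curvature. These leaves need not be homogeneous and need not have flat normal bundles. The main step is a structure theorem: such a foliation of a hyperbolic space either has a totally geodesic leaf or has all its leaves in concentric horospheres.
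\end{abstract}

\section{Introduction}

A family of immersions $f(\cdot,t)$ of a manifold $M$ into a Riemannian manifold $X$ is a {\it mean curvature flow} (MCF) if
\begin{equation}\label{mcf}
\frac{\partial f}{\partial t}=H(\cdot,t),
\end{equation}
where $H(\cdot,t)$ is the mean curvature vector of $M_t=f(M,t)$. The flow is {\it ancient} if it is defined for all negative times.

Liu and Terng \cite{LT1,LT2} showed that isoparametric submanifolds of Euclidean spaces and spheres have ancient flows, which collapse to focal submanifolds unless they are stationary. In the hyperbolic space $\Hy^m$ of curvature $-1$, isoparametric hypersurfaces were treated by Reis and Tenenblat \cite{RT}, and arbitrary codimension by Liu and Yang \cite[Theorem 1.1]{LY}. There the flow is again ancient. Its forward limit is a focal submanifold, a totally geodesic submanifold or an ideal point. Unless it is stationary, its backward limit is a submanifold of the ideal boundary $\partial\Hy^m$. For isoparametric submanifolds of other symmetric spaces we refer to Koike \cite{K1,K2}, Liu and Radeschi \cite{LR}, and the recent papers of Baba and Koike \cite{BK1,BK2}.

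Isoparametric submanifolds have flat normal bundles. Alexandrino and Radeschi \cite{AR2} considered a class which is free of this restriction. A {\it generalized isoparametric foliation} is a singular Riemannian foliation whose regular leaves have basic mean curvature. We always require its leaves to be connected and closed. For regular leaves, finite time singularities were described in \cite{AR2} when $X$ is compact, and by Alexandrino, Cavenaghi and Gon\c{c}alves \cite{ACG} when the leaf space is compact. In $\Hy^m$, the leaves of such foliations include:
\begin{itemize}
\item all complete isoparametric submanifolds and their focal submanifolds (cf. \cite{W});
\item all orbits of closed connected groups of isometries;
\item the products $(\cosh r)\,\Hy^l\times(\sinh r)\,L'\subset\R^{l,1}\times\R^{m-l}$, where $L'$ is a leaf of any singular Riemannian foliation of $S^{m-l-1}$ with closed leaves (cf. \cite{AR1}).
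\end{itemize}
By \cite{R}, there are infinitely many foliations of spheres which are neither homogeneous nor isoparametric.

Our aim is to determine the MCF of every leaf of a generalized isoparametric foliation of $\Hy^m$. Write $\partial M$ for the set of accumulation points of $M$ in $\partial\Hy^m$. Our main result is the following

\begin{thm}\label{main}
Let $M$ be a leaf of dimension $n\geq1$, regular or singular, of a generalized isoparametric foliation of $\Hy^m$. Then $M$ has an ancient MCF $f(\cdot,t)$ which moves through leaves. Let $(-\infty,T)$ be its maximal interval. Then $T=\infty$ if and only if $M$ is contractible, and the following hold.
\begin{itemize}
\item[(1)] If $T<\infty$, then $M_t$ converges in Hausdorff distance to a leaf $M_T$ of dimension $n'<n$, and
\[ \lim_{t\to T}\frac{d(M_t,M_T)^2}{T-t}=2(n-n'). \]
\item[(2)] If $T=\infty$ and $\partial M$ is not a single point, then $M_t$ converges, smoothly on compact sets, to an $n$-dimensional totally geodesic leaf $L_0$. For $t\geq0$ we have $\sinh d(M_t,L_0)\leq e^{-nt}\sinh d(M,L_0)$.
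\item[(3)] If $T=\infty$ and $\partial M$ is a single point, then $f(\cdot,t)$ converges uniformly to this point.
\item[(4)] If $M$ is not totally geodesic, then as $t\to-\infty$ the maps $f(\cdot,t)$ converge, smoothly on compact sets, to a proper embedding of $M$ into $\partial\Hy^m\setminus\partial M$.
\end{itemize}
\end{thm}

\noindent
In (3) and (4), convergence takes place in the closed Poincar\'e ball. Theorem 1.1 of \cite{LY} is the isoparametric case (see Remark \ref{recover}). Part (4) also shows that every minimal leaf is totally geodesic. This was known for orbits \cite{DO} and for isoparametric submanifolds \cite{LY}.

The argument in \cite{LY} relies on Wu's decomposition theorem \cite{W}, which needs a flat normal bundle. Most of our work goes into the following replacement for it.

\begin{thm}\label{structure}
Every generalized isoparametric foliation of $\Hy^m$ has a leaf $L_0$ such that one of the following holds.
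\begin{itemize}
\item[(a)] $L_0$ is totally geodesic, possibly a point.
\item[(b)] All leaves lie in horospheres with a common center, and $L_0$ is an affine subspace of positive dimension in one of these horospheres.
\end{itemize}
\end{thm}

\noindent
For orbits of groups, this alternative is due to Di Scala and Olmos \cite{DO}. Its Euclidean counterpart, the existence of an affine leaf, is due to Gromoll and Walschap for fibrations (see \cite{GW}) and to Boltner \cite{B} in general. The Euclidean proofs use the soul construction, which is not available in negative curvature. In fact Theorem \ref{structure} fails without the hypothesis on mean curvature (see Remark \ref{sharp}). We study instead the convex hull of the limit set of the leaves, by transporting its supporting hyperplanes along the leaves in the Lorentz space.

Section \ref{prelim} collects basic facts. In Section \ref{flow} we show that the MCF of a leaf is ancient in every complete manifold with sectional curvature bounded below. Section \ref{lorentz} studies normal vectors of leaves in the Lorentz space. Theorems \ref{structure} and \ref{main} are proved in Sections \ref{pfstructure} and \ref{pfmain}.

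\section{Preliminary}\label{prelim}

In this section we fix notation for foliations and for ideal boundaries.

\subsection{Generalized isoparametric foliations.}

Let $X$ be a complete connected Riemannian manifold. A {\it singular Riemannian foliation} $\F$ is a partition of $X$ into connected submanifolds, the leaves, with two properties. The smooth vector fields tangent to all leaves, called {\it vertical}, span the tangent spaces of the leaves. A geodesic normal to one leaf is normal to all leaves it meets. We assume that the leaves are closed. Let $L_x$ be the leaf through $x$, and $\Sigma_n$ the union of the $n$-dimensional leaves. Leaves of maximal dimension, and their points, are {\it regular}. A union of leaves is {\it saturated}, and a function constant on leaves is {\it basic}. We use the following standard facts (see \cite{Mo} and \cite[Theorem A]{MR}).

\begin{itemize}
\item[(F1)] Leaves are equidistant, and $X/\F$ is a proper metric space. In particular the distance between two leaves equals their Hausdorff distance.
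\item[(F2)] Each $\Sigma_n$ is a submanifold on which $\F$ is a Riemannian foliation with finite holonomy groups, so that $\Sigma_n/\F$ is a Riemannian orbifold. The regular set is open and dense, and the other $\Sigma_n$ have codimension at least two.
\item[(F3)] Each leaf $L$ has a tubular neighborhood of constant radius, on which $d(\cdot,L)^2$ is smooth. Near $x\in L$, the foliation is diffeomorphic to the product of a piece of $L$ with a foliation of the normal space $\nu_xL$. The latter is invariant under homotheties, and its leaves lie in spheres centered at $0$.
\end{itemize}

A normal vector field along a leaf in $\Sigma_n$ is {\it basic} if it is tangent to $\Sigma_n$ and projectable under the local submersions defining $\F|_{\Sigma_n}$. Inner products of basic fields are constant along leaves. Consider a smooth basic field on $\Sigma_n$. Its integral curves starting on one leaf have the same speed and project to a single curve in $\Sigma_n/\F$. Hence they all exist as long as this curve stays in a compact subset of $\Sigma_n/\F$, and the flow maps leaves diffeomorphically onto leaves.

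Let $H(x)$ be the mean curvature vector of $L_x$ at $x$. By definition, $\F$ is generalized isoparametric if $H$ is basic on the regular set.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] The gradient of a smooth basic function is basic on every $\Sigma_n$.
\item[(2)] $\F$ is generalized isoparametric if and only if $\Delta u$ is basic for every smooth basic function $u$.
\item[(3)] In that case $H$ is a smooth basic field on every $\Sigma_n$.
\end{itemize}
\end{lem}
\begin{pf}
(1) Let $u$ be smooth and basic, and $x\in\Sigma_n$. By homothety invariance, the linear function $\ip{\nabla u(x)}{\cdot}$ is basic on $\nu_xL_x$. On the sphere through $\nabla u(x)$ it has a unique maximum point, namely $\nabla u(x)$. This point is therefore a leaf, so $\nabla u(x)$ is tangent to $\Sigma_n$. Thus $\nabla u$ is the gradient of the basic function $u|_{\Sigma_n}$, and is basic.

(2) On the regular set we have
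\begin{equation}\label{lap}
\Delta u=\overline\Delta u-\ip{H}{\nabla u},
\end{equation}
where $\overline\Delta$ is the Laplacian of the quotient. If $H$ is basic, vertical fields annihilate $\Delta u$ on a dense set, hence everywhere. Conversely, the regular leaves with trivial holonomy are dense, and their normal spaces are spanned by gradients of smooth basic functions. So \eqref{lap} shows that $H$ is basic if $\Delta$ preserves basic functions.

(3) Let $L\subset\Sigma_n$ be a leaf and $u=\frac12d(\cdot,L)^2$. In Fermi coordinates,
\[ \Delta u(\exp_x\xi)=\dim X-n-\ip{H(x)}{\xi}+O(|\xi|^2). \]
Hence $H=-\nabla\Delta u$ along $L$ (cf. \cite{AS}). After cutting off $u$, we may apply (2) and (1).
\end{pf}

\subsection{Limit sets in ideal boundaries.}

We realize $\Hy^m$ as the future sheet of $\ip xx=-1$ in the Lorentz space $\R^{m,1}$. Then $\cosh d(x,y)=-\ip xy$. For a unit spacelike vector $v$, the number $\ip xv$ is the hyperbolic sine of the signed distance from $x$ to $\Hy^m\cap v^\perp$. For a null vector $q\neq0$, the level sets of $\ip{\cdot}{q}$ are concentric horospheres. The ideal boundary is the set of future null rays. The map
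\begin{equation}\label{ball}
x\mapsto\frac{(x_1,\dots,x_m)}{1+x_{m+1}}
\end{equation}
extends to an identification of $\Hy^m\cup\partial\Hy^m$ with the closed unit ball.

Let $L$ be a leaf of a foliation of $\Hy^m$ as above. Let $\Lambda$ be the set of non-zero limits $\lim x_i/\tau_i$, where $x_i\in L$ and $\tau_i\to\infty$. It is the union of the null rays belonging to $\partial L$, and by (F1) it does not depend on $L$. Let $C$ be the intersection of $\Hy^m$ with the convex cone generated by $\Lambda$. If $\Lambda$ contains at least two rays, then $C$ is a non-empty closed convex set whose accumulation points in $\partial\Hy^m$ are exactly those of $L$.

We call $v\in\R^{m,1}$ {\it strict} if $\ip pv<0$ for all $p\in\Lambda$. In this case $\ip\cdot v$ tends to $-\infty$ at infinity on each leaf, and so it attains a maximum on each leaf.

\section{MCF for leaves in complete manifolds}\label{flow}

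Let $\F$ be a generalized isoparametric foliation of a complete manifold $X$, and $M$ an $n$-dimensional leaf. By Lemma \ref{basic}, the flow of $H$ on $\Sigma_n$ restricts to a solution of \eqref{mcf} for which every $M_t$ is a leaf. This solution is what we call the MCF of $M$. If $u$ is smooth and basic, its restriction to a leaf is harmonic, and so
\begin{equation}\label{evol}
du(H)=-\tr_{TL_x}\Hess u .
\end{equation}

The next lemma and part (1) of Proposition \ref{ancient} follow the treatment of regular leaves in \cite{AR2,ACG}.

\begin{lem}\label{attract}
Let $L'$ be a leaf of dimension $n'<n$, and $\rho=d(\cdot,L')^2$. On $\Sigma_n$, the function $d\rho(H)$ tends uniformly to $-2(n-n')$ as $\rho\to0$.
\end{lem}
\begin{pf}
Since $d\rho(H)$ is basic, by (F1) it suffices to evaluate it at points $x_i\in\Sigma_n$ converging to a fixed $x\in L'$. By continuity of vertical fields, every limit of the $n$-planes $T_{x_i}L_{x_i}$ contains $T_xL'$. At $x$, $\Hess\rho$ is twice the orthogonal projection to $\nu_xL'$. Its trace on such a plane is $2(n-n')$, and \eqref{evol} applies.
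\end{pf}

\begin{prop}\label{ancient}
\begin{itemize}
\item[(1)] Suppose the forward maximal time $T$ is finite and $\{M_t\mid 0\le t<T\}$ is bounded in $X/\F$. Then $M_t$ converges to a leaf $M_T$ of dimension $n'<n$, and $d(M_t,M_T)^2/(T-t)\to2(n-n')$.
\item[(2)] If the sectional curvature of $X$ is bounded below, the MCF of $M$ is ancient.
\end{itemize}
\end{prop}
\begin{pf}
Suppose $M_t$ stays bounded in $X/\F$ as $t$ approaches a finite endpoint of the maximal interval. Then it accumulates at a leaf $L'$, and $\dim L'\leq n$. Equality is impossible, because the flow would then have a uniform existence time near $L'$ and could be extended. By Lemma \ref{attract}, $\rho=d(M_t,L')^2$ satisfies $\rho'\leq-1$ whenever it is small.

At the forward endpoint this forces $\rho\to0$, and integrating the limit in Lemma \ref{attract} gives (1). At the backward endpoint it is a contradiction, since a small $\rho$ increases as $t$ decreases. To prove (2), it remains to show that $M_t$ stays bounded on finite backward intervals.

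Let the curvature be at least $-\kappa^2$, with $\kappa>0$. Fix $o\in X$ and put $r(t)=d(o,M_t)$. Suppose $r(t)\geq1$, and let $x\in M_t$ be nearest to $o$. By Hessian comparison in the barrier sense, there is a smooth function $u\geq d(o,\cdot)$ near $x$ with $u(x)=r(t)$ and $\Hess u\leq c:=\kappa\coth\kappa+1$ at $x$. The restriction of $u$ to $M_t$ has a local minimum at $x$, so
\[ 0\leq\Delta_{M_t}u\leq nc+du(H). \]
Following the integral curve of $-H$ from $x$, we get $r(t-s)\leq r(t)+ncs+o(s)$ as $s\downarrow0$. Hence $r$ grows at most linearly in backward time.
\end{pf}

\section{Normal vectors of leaves in Lorentz spaces}\label{lorentz}

From now on $\F$ is a generalized isoparametric foliation of $\Hy^m$. Let
\[ \N_x=\R x\oplus\nu_xL_x \]
be the normal space of $L_x$ in $\R^{m,1}$. The condition $v\in\N_x$ says that $v$ is orthogonal to all vertical fields at $x$, so it is closed in $(x,v)$.

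We first produce basic analytic functions. For foliations of spheres, Lytchak and Radeschi \cite{LyR} obtained basic polynomials from the fact that averaging over leaves commutes with $\Delta$. Our leaves may be non-compact, and we use the heat semigroup instead.

\begin{lem}\label{means}
Let $\varphi$ be a bounded smooth basic function. Then $e^{t\Delta}\varphi$ is basic for $t>0$. For each $r>0$, the mean value of $\varphi$ over the sphere of radius $r$ about $x$ is a basic function of $x$.
\end{lem}
\begin{pf}
Fix $\lambda>0$. By \eqref{lap}, the equation $\lambda u-\Delta u=\varphi$ descends to an elliptic equation on the orbifold of regular leaves. The constants $\pm\sup|\varphi|/\lambda$ are a supersolution and a subsolution. Dirichlet problems on small balls in orbifold charts are uniquely solvable, so invariant data give invariant solutions. Perron's method therefore yields a bounded basic solution $u$ on the regular set.

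The complement of the regular set is closed and is a finite union of submanifolds of codimension at least two. It is thus removable for bounded solutions. So $u$ extends to the unique bounded solution on $\Hy^m$, which is $\int_0^\infty e^{-\lambda t}e^{t\Delta}\varphi\,dt$. This function is basic for all $\lambda$, and uniqueness of Laplace transforms shows that $e^{t\Delta}\varphi$ is basic.

Let $x,x'$ lie on one leaf, and let $\psi(r)$ be the difference of the spherical means of $\varphi$ about them. Regard $\psi$ as a radial function about a point $o$. Then $w=e^{t\Delta}\psi$ is radial and analytic in space, and
\[ w(o,t)=e^{t\Delta}\varphi(x)-e^{t\Delta}\varphi(x')=0. \]
Hence $\Delta^jw(o,t)=0$ for all $j$. A first non-zero Taylor term $cr^{2j}$ of $w(\cdot,t)$ would contradict this. So $w=0$ and $\psi=0$.
\end{pf}

\begin{lem}\label{analytic}
Let $Y$ be a connected real analytic manifold and $(y,v):Y\to\Hy^m\times\R^{m,1}$ an analytic map. Suppose that on an open set $Y_0$ the point $y$ is regular and $v\in\N_y$. If the union of the leaves meeting $y(Y_0)$ has non-empty interior, then $v\in\N_y$ on all of $Y$.
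\end{lem}
\begin{pf}
Let $c$ be the codimension of the regular leaves. Choose bounded smooth basic functions $\varphi_1,\dots,\varphi_c$ whose gradients are independent at some point. For small $t>0$, the analytic basic functions $u_j=e^{t\Delta}\varphi_j$ have the same property. The set $U$ where their gradients are independent is then open and dense. It is saturated by Lemma \ref{basic}(1). So $y(Y_0)$ meets $U$, and by analyticity $y^{-1}(U)$ is dense in $Y$.

The product $v\wedge y\wedge\nabla u_1(y)\wedge\dots\wedge\nabla u_c(y)$ vanishes on $Y_0$, where $\dim\N_y=c+1$. Hence it vanishes on $Y$. This gives $v\in\N_y$ on $y^{-1}(U)$, and therefore on its closure.
\end{pf}

Let $x$ lie on a regular leaf $L$ of dimension $n$, and let $v=\alpha x+\xi\in\N_x$ with $\xi\in\nu_xL$. We {\it transport} the pair $(x,v)$ along a path in $L$ by keeping $\alpha$ constant and $\xi$ basic. Transport preserves $\ip xv$ and $\ip vv$. On the holonomy cover $\widetilde L$, which is a finite cover of $L$, it defines a smooth map
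\[ \hat v:\widetilde L\longrightarrow\R^{m,1}. \]
Let $B=B_{x,v}:T_xL\to\R^{m,1}$ be its differential at the base point. Then
\[ Bw=Sw+Ow,\qquad S=\alpha-A_\xi,\qquad Ow=\nabla^\perp_w\xi, \]
where $A_\xi$ is the shape operator and $O$ is given by the O'Neill tensor. The map $B$ is linear in $v$ and takes values in the Euclidean space $x^\perp$. Transport along a curve $x(s)$ is characterized by the equation $v'=B_{x,v}x'$. We write $|B|$ for the Hilbert--Schmidt norm of $B$, and $J$ for the product of its non-zero singular values.

\begin{lem}\label{invariants}
The rank $k$ of $B$, the numbers $|B|$ and $J$, and the polynomial
\[ D(\epsilon)=\det(B^*B+2\epsilon S+\epsilon^2) \]
are preserved by transport. In particular, if $k\geq1$, the non-zero singular values of $d\hat v$ are at least $J/|B|^{k-1}$ on all of $\widetilde L$.
\end{lem}
\begin{pf}
The Jacobian of the map $x\mapsto\hat v+\epsilon x$ is $\sqrt{D(\epsilon)}$. For large $\epsilon$, this map is a constant multiple of $x\mapsto\exp_x(s\xi)$ with $s$ small. The latter maps form a normal variation through leaves, with basic velocity $\partial_s$. The logarithmic derivative of their Jacobians is $-\ip{H}{\partial_s}$, which is locally independent of $x$. So $D(\epsilon)$ is locally constant on $\widetilde L$ for large $\epsilon$, and the polynomial $D$ is preserved.

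The symmetric operator $S$ vanishes on $\ker B$. Hence $D(\epsilon)=\epsilon^{2(n-k)}(J^2+O(\epsilon))$ as $\epsilon\to0$, which shows that $k$ and $J$ are preserved. As $\epsilon\to\infty$,
\[ \log\big(\epsilon^{-2n}D(\epsilon)\big)=2\epsilon^{-1}\tr S+\epsilon^{-2}(|O|^2-|S|^2)+\cdots, \]
so $|O|^2-|S|^2$ is preserved. By O'Neill's formula (see \cite{GW}), the Ricci curvature of the quotient in the direction $\xi$ is $-(m-n-1)|\xi|^2+3|O|^2$. Hence $|O|^2$ is preserved, and so is $|B|^2=|S|^2+|O|^2$.
\end{pf}

The next two lemmas are immediate for orbits of a group, and they will take the place of a group action. The integral used in the first is a hyperbolic version of the Gaussian integrals of Kirchheim and Preiss \cite{KP}.

\begin{lem}\label{projection}
Let $(x',v')$ be a transport of $(x,v)$. Let $E$ be a saturated subset of $\Hy^m$, or let $E=\Lambda$. Then the maps
\[ z\mapsto(\ip zx,\ip zv)\qquad\text{and}\qquad z\mapsto(\ip z{x'},\ip z{v'}) \]
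take $E$ onto the same subset of $\R^2$.
\end{lem}
\begin{pf}
Let $L'$ be a leaf, and $\varphi\geq0$ a bounded smooth basic function whose support is the closed tube of small radius $\delta$ about $L'$. For future timelike $y$, put
\[ \Phi(y)=\int_{\Hy^m}\varphi(z)e^{\ip yz}\,dz. \]
By Lemma \ref{means}, $y\mapsto\Phi(cy)$ is basic on $\Hy^m$ for each $c>0$. For $(a,b)$ near $(1,0)$, the vectors $ax+bv$ and $ax'+bv'$ are the same multiple of two points on one leaf. So $\Phi(ax+bv)=\Phi(ax'+bv')$.

This says that the images of the measure $\varphi\,dz$ under our two maps have the same Laplace transform on an open set. The two measures are therefore equal. Both maps are proper on $\Hy^m$, so the supports of these measures are the images of the tube. Intersecting over $\delta>0$ proves the lemma for $L'$, and hence for saturated sets.

Finally, let $p=\lim z_i/\tau_i\in\Lambda$ with $z_i\in L'$. Choose $z_i'\in L'$ whose image under the second map is the image of $z_i$ under the first. Since $\ip{z_i'/\tau_i}{x'}\to\ip px\neq0$, a subsequence of $z_i'/\tau_i$ converges to a vector of $\Lambda$ with the required image. The other inclusion follows by symmetry.
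\end{pf}

Since $\hat v$ has constant rank $k$, it maps a small neighborhood of the base point onto a $k$-dimensional spacelike submanifold $P\subset\R^{m,1}$, with $T_vP=\im B_{x,v}$. Let $\II$ be the second fundamental form of $P$.

\begin{lem}\label{symmetry}
If $y\in\Hy^m$ is orthogonal to $T_vP$, then $v\in\N_y$. If moreover $y$ is regular, then $\im B_{y,v}\subset T_vP$ and
\begin{equation}\label{dual}
\ip we=-\ip{y}{\II(B_{y,v}w,e)}\qquad\text{for all }w\in T_yL_y,\ e\in T_vP.
\end{equation}
\end{lem}
\begin{pf}
{\bf Step 1}: We prove $v\in\N_y$ when $y$ is also orthogonal to $\ker B$.

Let $E_\epsilon\subset x^\perp$ be the image of $w\mapsto Bw+\epsilon w$. It has dimension $n$ except for finitely many $\epsilon$. Its Pl\"ucker coordinates are polynomials in $\epsilon$. Dividing by their common factor, we redefine $E_\epsilon$ at the exceptional values and obtain an analytic curve of $n$-planes, $\epsilon\in\R$. Since $S$ is symmetric, $\ker B$ is orthogonal to $\im B$. For small $\epsilon\neq0$, $E_\epsilon$ contains $\ker B$ and all vectors $Bw+\epsilon w$. Hence $E_0=\ker B\oplus\im B$.

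The set $Y=\{(\epsilon,y)\in\R\times\Hy^m\mid y\perp E_\epsilon\}$ is a connected analytic manifold. For large $\epsilon$, the vector $v+\epsilon x$ is a multiple of a regular point $x_\epsilon$ near $x$, and $E_\epsilon$ is the tangent space of the leaf at $x_\epsilon$. Each $y\perp E_\epsilon$ then lies on a geodesic normal to this leaf at $x_\epsilon$. That geodesic is also normal to $L_y$, so $v+\epsilon x\in\N_y$. These points $y$ include a transversal to the foliation at $x_\epsilon$. By Lemma \ref{analytic}, $v+\epsilon x\in\N_y$ on all of $Y$. Now put $\epsilon=0$.

{\bf Step 2}: We remove the extra assumption.

Let $K$ be the component of $\hat v^{-1}(v)$ through the base point. It is a closed submanifold of $\widetilde L$, with tangent spaces $\ker d\hat v$. By the constant rank theorem, $\im d\hat v$ is constant along $K$. Since $K\to\Hy^m$ is proper, the distance from $y$ has a minimum on $K$. At a minimum point, $y$ is orthogonal to both $\ker d\hat v$ and $\im d\hat v$. Step 1 at that point gives $v\in\N_y$.

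{\bf Step 3}: We prove the remaining assertions.

Extend $\F$ to the future time cone by dilations. Near the regular point $y$, choose a function $u$ which is homogeneous of degree one, is locally constant on leaves, and has Lorentzian gradient $v$ at $y$. Its gradient along $L_y$ is the transport of $v$, so $B_{y,v}w=\Hess u(w)$.

Consider a curve $(y(s),v(s))$ through $(y,v)$ with $v(s)\in P$ and $y(s)\perp T_{v(s)}P$. By Step 2, $v(s)-\nabla u(y(s))$ is normal to the leaf at $y(s)$. It vanishes at $s=0$, so its derivative there is normal too. Pairing with $w$ and using the symmetry of $\Hess u$, we get
\[ \ip{w}{v'(0)}=\ip{B_{y,v}w}{y'(0)}. \]
Taking $v(s)$ constant and $y'(0)\perp T_vP$ arbitrary gives $B_{y,v}w\in T_vP$. Taking $v'(0)=e$ and using the Weingarten formula gives \eqref{dual}.
\end{pf}

\section{Proof of Theorem \ref{structure}}\label{pfstructure}

The main case is that $\Lambda$ contains at least two rays. We assume this in the next two lemmas. For submetries of Euclidean spaces, a counterpart of the first one was proved by Mendes \cite{Me}.

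\begin{lem}\label{hull}
The function $d(\cdot,C)$ is basic. In particular $C$ is saturated.
\end{lem}
\begin{pf}
By continuity and symmetry, it suffices to show $d(y',C)\geq d(y,C)$ when $y\notin C$ is regular and $y'\in L_y$. At the point of $C$ nearest to $y$, let $v$ be the unit vector pointing to $y$. Then $\ip yv=\sinh d(y,C)$, and $\ip\cdot v\leq0$ on $\Lambda$.

For small $\epsilon>0$, the unit vector $v_\epsilon$ in the direction of $v+\epsilon y$ is strict. Let $y_1$ maximize $\ip\cdot{v_\epsilon}$ on $L_y$. Then $v_\epsilon\in\N_{y_1}$, and we transport $(y_1,v_\epsilon)$ to a pair $(y',v')$. By Lemma \ref{projection}, $\ip\cdot{v'}\leq0$ on $\Lambda$, hence on $C$. Therefore
\[ \sinh d(y',C)\geq\ip{y'}{v'}=\ip{y_1}{v_\epsilon}\geq\ip y{v_\epsilon}. \]
Let $\epsilon\to0$.
\end{pf}

\begin{lem}\label{cocompact}
\begin{itemize}
\item[(1)] $C$ lies within a bounded distance of each leaf.
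\item[(2)] If $\F$ has more than one leaf, then $C\neq\Hy^m$.
\end{itemize}
\end{lem}
\begin{pf}
Both parts rest on one computation. Let $x$ lie on a regular leaf $L$, let $p\in\N_x$ be future null, and let $P$ be the submanifold associated with $(x,p)$. Since $P$ lies in the light cone, $p$ is a critical point of $-\ip p\cdot$ on $P$, and the Hessian there is the induced metric. Fix a compact neighborhood $P_0$ of $p$ in $P$. For every vector $z$ close enough to $p$, the function $-\ip z\cdot$ on $P$ has a critical point in $P_0$ with Hessian at least $\frac12$.

Suppose $p'\in\Lambda$ is close enough to $p$, and write $p'=\lim x_i/\tau_i$ with $x_i\in L$. For large $i$, let $p_i\in P_0$ be the critical point belonging to $z=x_i/\tau_i$. We claim that
\begin{equation}\label{lambda}
\lambda_i:=-\ip{x_i}{p_i}\longrightarrow0 .
\end{equation}
By Lemma \ref{symmetry}, $p_i\in\N_{x_i}$. Put $B_i=B_{x_i,p_i}$. Equation \eqref{dual} with $e=B_iw$ gives
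\[ |w|\,|B_iw|\geq\ip w{B_iw}\geq\frac{\tau_i}{2}|B_iw|^2, \]
so $|B_i|\to0$. Transport $(x_i,p_i/\lambda_i)$ to a pair $(x,q_i)$. The vectors $q_i$ are null with $\ip x{q_i}=-1$, and $|B_{x,q_i}|=|B_i|/\lambda_i$ by Lemma \ref{invariants}. If \eqref{lambda} fails, a subsequence of $q_i$ converges to a null vector $q\ne0$ with $B_{x,q}=0$. Then $\hat q$ is constant, and $L$ lies in the horosphere $\ip\cdot q=-1$. This is impossible because $\Lambda$ contains two rays. So \eqref{lambda} holds.

(1) Suppose $d(\cdot,L)$ is unbounded on $C$. Since $C$ is saturated, there are $z_i\in C$ with $d(z_i,x)=d(z_i,L)\to\infty$. The segments from $x$ to $z_i$ subconverge to a ray $\gamma(s)=\cosh s\,x+\sinh s\,\xi$ with $d(\gamma(s),L)=s$. The vector $p=x+\xi$ belongs to $\N_x\cap\Lambda$. Letting $s\to\infty$ in $-\ip z{\gamma(s)}\geq\cosh s$, we get $-\ip zp\geq1$ for all $z\in L$. By Lemma \ref{projection}, the same holds with $p$ replaced by any vector of $P$. Taking $p'=p$, we obtain $\lambda_i\geq1$, which contradicts \eqref{lambda}.

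(2) Suppose $C=\Hy^m$, so that $\Lambda$ is the whole future light cone. If $\dim L\leq m-2$, take any future null $p\in\N_x$. Since $\dim P\leq m-2$, we can choose $p'$ near $p$ on a ray which does not meet $P_0$. Then $\lambda_i/\tau_i$ has a positive lower bound, again contradicting \eqref{lambda}.

If $\dim L=m-1$, then $D(\epsilon)=\det(\epsilon-A_\xi)^2$ for a unit normal $\xi$. So $L$ has constant principal curvatures. By Cartan's classification \cite{C}, $L$ is a horosphere or lies at constant distance from a proper totally geodesic subspace. In neither case is $\partial L=\partial\Hy^m$.
\end{pf}

\begin{prop}\label{full}
If $\Lambda$ spans $\R^{m,1}$, then $\F$ has only one leaf.
\end{prop}
\begin{pf}
Suppose $\F$ has more than one leaf. Let $Z$ be the set of pairs $(y,v)$ such that $y$ is regular, $v\in\N_y$, and
\[ \ip vv=1,\qquad\ip\cdot v\leq0\text{ on }\Lambda,\qquad\Lambda\cap v^\perp\neq\emptyset. \]
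This set is closed among pairs with $y$ regular, and it is invariant under transport by Lemma \ref{projection}.

It is also non-empty. By Lemma \ref{cocompact}(2) there is a regular point $y\notin C$. Let $y_0\in C$ be nearest to $y$, and $v$ the unit vector at $y_0$ pointing to $y$. The segment from $y_0$ to $y$ is normal to $L_y$ by Lemma \ref{hull}, so $v\in\N_y$. We have $\ip\cdot v\leq0$ on $\Lambda$, and $y_0\in v^\perp$ is a positive combination of vectors of $\Lambda$. Hence $(y,v)\in Z$.

Let $k$ be the least rank of $B_{y,v}$ on $Z$. The subset $Z_k$ where the rank equals $k$ is closed in $Z$ and invariant under transport. If $k=0$, then $\ip\cdot v$ is constant on a leaf for some $v\neq0$. This gives $\Lambda\subset v^\perp$, which is excluded. So $k\geq1$.

Fix $(x,v)\in Z_k$ and $p\in\Lambda\cap v^\perp$, and put $L=L_x$. The first two steps will show that
\begin{equation}\label{face}
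\ip p{\hat v(a)}=0\qquad\text{for all }a\in\widetilde L .
\end{equation}
Below, ``bounded'' means bounded independently of $i$.

{\bf Step 1}: We construct pairs $(y_i,v_i)$ with $y_i$ tending to the ray of $p$.

Choose $o\in C$ and scale $p$ so that $\ip op=-1$. The points
\[ c_i=e^{-i}o+(\sinh i)\,p,\qquad i=1,2,\dots, \]
lie in $C$, and $\ip{c_i}v\to0$. By Lemma \ref{cocompact}(1) there are $x_i\in L$ with $d(x_i,c_i)$ bounded. Then $\ip{x_i}v$ is bounded. Every value of $\hat v$ is non-positive on $C$, so the function $g_i=\ip{x_i}{\hat v}$ on $\widetilde L$ is at most $\sinh d(L,C)$.

Let $\sigma>0$ be a lower bound for the non-zero singular values of $d\hat v$, given by Lemma \ref{invariants}. Choose $\delta>0$ so that the closed $\delta$-tube about $L$ consists of regular points. We apply Ekeland's principle \cite{E} on the complete manifold $\widetilde L$, with base point $a_0$. It gives points $a_i$ with
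\[ g_i(a_i)\geq g_i(a_0),\qquad|dg_i(a_i)|\leq\sigma\delta,\qquad d(a_i,a_0)\leq\frac{\sup g_i-g_i(a_0)}{\sigma\delta}. \]
In particular the $a_i$ stay in a compact set. The component of $x_i$ in the spacelike subspace $\im d\hat v_{a_i}$ has length at most $\delta$. Removing this component and normalizing, we get a regular point $y_i\perp\im d\hat v_{a_i}$ with $d(x_i,y_i)\leq\delta$. Put $v_i=\hat v(a_i)$. Then $d(y_i,c_i)$ and $\ip{y_i}{v_i}$ are bounded.

{\bf Step 2}: We prove \eqref{face}.

Consider the manifold
\[ \mathcal E=\{(a,y)\in\widetilde L\times\Hy^m\mid y\text{ is regular and }y\perp\im d\hat v_a\}. \]
For $(a,y)\in\mathcal E$, Lemma \ref{symmetry} gives $(y,\hat v(a))\in Z$ and $\im B_{y,\hat v(a)}\subset\im d\hat v_a$. By the minimality of $k$, the two images are equal and $(y,\hat v(a))\in Z_k$.

Transport $(y_i,v_i)$ to a pair $(y_i',v_i')$ with $d(y_i',x)\leq\delta$. Since $\ip{y_i'}{v_i'}$ is bounded, these pairs lie in a compact subset of $Z_k$. On this subset $J$ and $|B|$ are continuous and positive. By Lemma \ref{invariants}, there is $\sigma'>0$, independent of $i$, which bounds from below the non-zero singular values of $B$ at all transports of $(y_i,v_i)$.

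Fix $a\in\widetilde L$, and join $a_i$ to $a$ by a unit speed path $a(s)$ of bounded length. For $(a(s),y)\in\mathcal E$, let $w(s,y)\in T_yL_y$ be the shortest solution of
\[ B_{y,\hat v(a(s))}\,w=\frac{d}{ds}\hat v(a(s)). \]
It depends smoothly on $(s,y)$, since the rank is constant. Equation \eqref{dual} says exactly that $(a'(s),w(s,y))$ is tangent to $\mathcal E$. So we can solve $y'=w(s,y)$, $y(0)=y_i$, with $(a(s),y(s))\in\mathcal E$.

The curve $y(s)$ stays in $L_{y_i}$, and by the definition of $w$ the transport of $v_i$ along it is $\hat v(a(s))$. Its speed is therefore at most $|B_{x,v}|/\sigma'$. As $L_{y_i}$ is complete, the solution exists along the whole path. Its endpoint $y_i''$ is at bounded distance from $c_i$, and $\ip{y_i''}{\hat v(a)}=\ip{y_i}{v_i}$ is bounded. Hence $c_i$ is at bounded distance from the hyperplane $\Hy^m\cap\hat v(a)^\perp$, that is,
\[ \ip{c_i}{\hat v(a)}=e^{-i}\ip o{\hat v(a)}+(\sinh i)\ip p{\hat v(a)} \]
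is bounded. This proves \eqref{face}.

{\bf Step 3}: We reach a contradiction.

By \eqref{face}, $\ip{c_i}{v_i}=e^{-i}\ip o{v_i}\to0$. Lemma \ref{projection}, applied to $C$, gives points $z_i\in C$ with $d(z_i,y_i')$ bounded and $\ip{z_i}{v_i'}\to0$. Passing to a subsequence, we obtain a pair $(y_*,v_*)\in Z_k$ and a point $z_*\in C\cap v_*^\perp$.

Let $y$ be any point of $L_{y_*}$, and transport $(y_*,v_*)$ to a pair $(y,v')$. By Lemma \ref{projection}, there is $z\in C\cap v'^\perp$ with $d(y,z)=d(y_*,z_*)$. The point $z$ is a positive combination of vectors in $\Lambda\cap v'^\perp$. Equation \eqref{face} holds for every pair in $Z_k$. Applied to $(y,v')$, it shows that these vectors are orthogonal to $v_*$. So $z\in v_*^\perp$.

Thus the whole leaf $L_{y_*}$ lies within a fixed distance of $\Hy^m\cap v_*^\perp$. It follows that $\Lambda\subset v_*^\perp$, a contradiction.
\end{pf}

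\begin{pf}[Proof of Theorem \ref{structure}]
We distinguish three cases.

{\bf Case 1}: $\Lambda$ is empty. Then the leaves are compact. Take a non-zero smooth basic function $\varphi\geq0$ with compact support. The vector $o=\int\varphi(z)z\,dz$ is future timelike, and $\ip\cdot o$ is basic by Lemma \ref{means}. This function has a unique maximum point on $\Hy^m$, which must be a leaf. So (a) holds.

{\bf Case 2}: $\Lambda$ contains at least two rays. Its span $V$ is then Lorentzian. Put $L_0=\Hy^m\cap V$, and let $\pi$ be the nearest point projection to $L_0$. The set $C$ has interior points in $L_0$. On their preimage under $\pi$, the analytic function $u=\sinh^2d(\cdot,L_0)$ agrees with the basic function $\sinh^2d(\cdot,C)$. Lemma \ref{analytic}, applied to $y\mapsto(y,\nabla u(y))$, shows that $u$ is basic.

Hence $L_0$ is saturated, and $\F$ restricts to a singular Riemannian foliation of $L_0$. The map $\pi$ is the limit of the flow of $-\nabla u$, so it sends leaves into leaves. If $\varphi$ is smooth and basic on $L_0$, then $\varphi\circ\pi$ is basic, and so is $\Delta_{L_0}\varphi=\Delta(\varphi\circ\pi)|_{L_0}$. By Lemma \ref{basic}(2), the restricted foliation is generalized isoparametric. Proposition \ref{full}, applied in $V$, shows that $L_0$ is a single leaf. So (a) holds.

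{\bf Case 3}: $\Lambda$ is one ray. Let $y$ be regular, and take $p\in\Lambda$ with $\ip py=-1$. For $0<\epsilon<1$, the vector $v=\epsilon y-p$ is strict. Let $\mu$ be the maximum of $\ip\cdot v$ on $L_y$, attained at $y_1$. Then
\[ -\ip{y_1}p\geq\mu\geq\ip yv=1-\epsilon . \]
Transport $(y_1,v/\mu)$ to a pair $(y,v_\epsilon)$. Using Lemma \ref{projection} for $\Lambda$ in the last equality, we have
\[ \ip y{v_\epsilon}=1,\qquad\ip{v_\epsilon}{v_\epsilon}=\frac{2\epsilon-\epsilon^2}{\mu^2},\qquad\ip p{v_\epsilon}=\frac{\epsilon}{\mu\ip{y_1}p}. \]
So $v_\epsilon$ stays bounded as $\epsilon\to0$, and each of its limits is a non-zero null vector orthogonal to $p$. Such a vector is a multiple of $p$. Hence $p\in\N_y$ for all regular $y$, and $\ip\cdot p$ is basic.

Use upper half-space coordinates $(z,h)\in\R^{m-1}\times(0,\infty)$, with the ray of $p$ at infinity. Then $h$ is basic, and the gradient flow $(z,h)\mapsto(z,e^sh)$ of $\log h$ preserves $\F$. So the leaves are the sets $L'\times\{h\}$, where $L'$ runs through a singular foliation $\F'$ of $\R^{m-1}$. At a fixed height, hyperbolic distance is an increasing function of Euclidean distance. The leaves of $\F'$ are thus equidistant, and $\F'$ is a singular Riemannian foliation with closed leaves. By Boltner's theorem \cite[Chapter 2]{B}, every such foliation of a Euclidean space has a leaf which is an affine subspace. This leaf has positive dimension because $\Lambda\neq\emptyset$. So (b) holds.
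\end{pf}

\section{Proof of Theorem \ref{main}}\label{pfmain}

Let $L_0$ be the leaf given by Theorem \ref{structure}, and $l=\dim L_0$. Since $\partial M=\partial L_0$, alternative (b) holds exactly when $\partial M$ is a single point. We first determine the topology of $M$.

\begin{lem}\label{bundle}
Every leaf is a fiber bundle over $L_0$ with compact fibers. In particular $n\geq l$, with equality if and only if $M$ is contractible.
\end{lem}
\begin{pf}
In alternative (a) we work in $\Hy^m$, and in alternative (b) we work with $\F'$ in $\R^{m-1}$. Let $\pi$ be the nearest point projection to $L_0$. The flow of $-\nabla d(\cdot,L_0)^2$ preserves both the foliation and $\pi$, and it moves each point $y$ towards $\pi(y)$. Near $\pi(y)$, the restriction of $\pi$ to any leaf is a submersion, because vertical fields span $T_{\pi(y)}L_0$. Hence $\pi$ restricts to a submersion on every leaf. This restriction is proper, since the leaf is closed and at constant distance from $L_0$. It is therefore a fiber bundle over $L_0\cong\R^l$. So $M$ is diffeomorphic to the product of $\R^l$ with a closed connected manifold of dimension $n-l$.
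\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
The flow is ancient by Proposition \ref{ancient}(2). We treat the two alternatives separately.

{\bf Case 1}: $L_0=\Hy^m\cap V$ is totally geodesic.

We may assume $M\neq L_0$, since $L_0$ does not move. Write the points outside $L_0$ as
\[ y=\cosh r\,z_1+\sinh r\,z_2,\qquad r>0,\qquad z=(z_1,z_2)\in Q:=L_0\times S, \]
where $S$ is now the unit sphere of $V^\perp$. The gradient flow of $r$ preserves $\F$. So the leaves are the sets $\{r\}\times L'$, where $L'$ runs through a singular foliation $\F_Q$ of $Q$. The hyperbolic metric is
\[ dr^2+\cosh^2r\;g_\theta,\qquad g_\theta=g_{L_0}+\theta^2g_S,\qquad\theta=\tanh r. \]

Let $y^\perp$ denote the component of $y$ in $V^\perp$, and put $\rho=|y^\perp|^2=\sinh^2r$. Then $\Hess\rho(w,w)=2|w^\perp|^2+2\rho|w|^2$. By \eqref{evol}, along the flow we have
\begin{equation}\label{rho}
\frac{d}{dt}\big(e^{2nt}\rho\big)=-2e^{2nt}\,b,\qquad b=\sum_{j=1}^n|e_j^\perp|^2,
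\end{equation}
where $e_1,\dots,e_n$ is an orthonormal basis tangent to $M_t$. On the tangent space of a level set of $r$, the map $w\mapsto w^\perp$ is an orthogonal projection with $l$-dimensional kernel. Hence $n-l\leq b\leq n$. In particular $M_t$ stays bounded in $\Hy^m/\F$ for $t\geq0$.

{\it Parts (1) and (2)}: If $n>l$, then \eqref{rho} forces $T<\infty$, and Proposition \ref{ancient}(1) gives part (1). If $n=l$, there is no leaf of smaller dimension, so the same proposition gives $T=\infty$. Then \eqref{rho} yields $\rho(t)\leq e^{-2nt}\rho(0)$. By Lemma \ref{bundle}, each $M_t$ is a normal graph over $L_0$. These graphs and $L_0$ are leaves of one smooth foliation of $\Sigma_n$, so the convergence is smooth on compact sets. This proves part (2). By Lemma \ref{bundle}, it also proves the criterion for $T=\infty$.

{\it Part (4)}: Since $0\leq b\leq n$, equation \eqref{rho} shows that
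\begin{equation}\label{rholimit}
e^{2nt}\rho(t)\longrightarrow\rho_*\in[\rho(0),\rho(0)+1]\qquad\text{as }t\to-\infty .
\end{equation}
In particular $\theta(t)$ increases to $1$ as $t\to-\infty$.

Let $\Sigma\subset Q$ be the union of the $n$-dimensional leaves of $\F_Q$, and $H^\theta$ their mean curvature field for the metric $g_\theta$. It is smooth in $(\theta,z)\in(0,\infty)\times\Sigma$. The component of $H$ tangent to the level set of $r$ is $H^\theta/\cosh^2r$. So for $\theta<1$ the field $H^\theta$ is tangent to $\Sigma$, is projectable, and has constant $g_\theta$-length on leaves. By continuity the same holds for $\theta=1$. The $Q$-component of the flow satisfies
\begin{equation}\label{zeq}
\frac{dz}{dt}=\frac{H^{\theta(t)}(z)}{\cosh^2r(t)} .
\end{equation}

We claim that for $t\leq0$ the leaf of $z(t)$ stays in a compact subset of $\Sigma/\F_Q$. By Lemma \ref{bundle}, every leaf meets a fixed sphere $\{z_1\}\times S$, so $Q/\F_Q$ is compact. It thus suffices to exclude accumulation at a leaf $L'$ of dimension less than $n$.

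Identify $Q$ with $\{r=1\}$, and let $u$ be the squared hyperbolic distance to $L'$, restricted to $Q$. It is basic, and smooth near $L'$. At a fixed point $z'\in L'$, its Hessian does not depend on the metric and is positive semidefinite with kernel $T_{z'}L'$. Hence, near $z'$, its $g_\theta$-Hessian has positive trace on all $n$-planes, for all $\theta\in[\theta(0),1]$. Every leaf on which $u$ is small passes near $z'$. By \eqref{evol} for $g_\theta$, we get $\frac{d}{dt}u(z(t))<0$ whenever $u$ is small. So $u$ cannot approach $0$ in backward time, and the claim follows.

By \eqref{rholimit}, the new time $s=\int_{-\infty}^t\cosh^{-2}r\,dt$ is finite. Equation \eqref{zeq} becomes $dz/ds=H^{\theta(s)}(z)$, where $\theta$ extends continuously to $s=0$ with value $1$. By the claim, the solutions have bounded speed and stay in a subset of $\Sigma$ which is closed in $Q$. So the flow extends to $s=0$, with smooth dependence on initial values. Since the field is projectable, the limit map $z^*=(z_1^*,z_2^*)$ is a diffeomorphism from $M$ onto a leaf of $\F_Q$. Together with \eqref{rholimit}, this gives
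\[ e^{nt}f(\cdot,t)\longrightarrow\sqrt{\rho_*}\,(z_1^*+z_2^*)\qquad\text{as }t\to-\infty, \]
smoothly on compact sets. The map sending $z$ to the ray of $z_1+z_2$ is a diffeomorphism from $Q$ onto $\partial\Hy^m\setminus\partial L_0$, and the leaves of $\F_Q$ are closed. Part (4) now follows from \eqref{ball}.

{\bf Case 2}: Alternative (b) holds.

In upper half-space coordinates, write $M=M'\times\{h_0\}$ with $M'$ a leaf of $\F'$. The mean curvature vector of a leaf $L'\times\{h\}$ is $h^2H'+(\dim L')\,h\,\partial_h$, where $H'$ is the Euclidean mean curvature vector of $L'$. So $\F'$ is generalized isoparametric. By Proposition \ref{ancient}(2), the Euclidean MCF $F(\cdot,s)$ of $M'$ is ancient. The formula for the mean curvature gives
\begin{equation}\label{horo}
f\big((z,h_0),t\big)=\Big(F\Big(z,\frac{h_0^2}{2n}(e^{2nt}-1)\Big),\ h_0e^{nt}\Big).
\end{equation}

{\it Parts (1) and (3)}: Let $\rho$ be the squared Euclidean distance to the affine leaf. By \eqref{evol}, $d\rho/ds\leq-2(n-l)$ along $F$. In particular $M_t$ stays bounded in $\Hy^m/\F$ on finite forward intervals. If $n>l$, then $T<\infty$, and Proposition \ref{ancient}(1) gives part (1). If $n=l$, there is no leaf of smaller dimension, so $T=\infty$. The height $h_0e^{nt}$ then tends to infinity, which proves part (3). The criterion for $T=\infty$ again follows from Lemma \ref{bundle}.

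{\it Part (4)}: As $t\to-\infty$, the maps \eqref{horo} converge smoothly on compact sets to
\[ z\mapsto\big(F(z,-h_0^2/2n),\,0\big). \]
This is a diffeomorphism onto a closed leaf in $\R^{m-1}=\partial\Hy^m\setminus\partial M$. The theorem is proved.
\end{pf}

\begin{rmk}\label{recover}
Let $M$ be a complete connected isoparametric submanifold. It is a regular leaf of the foliation by its parallel submanifolds, and the leaves of smaller dimension are its focal submanifolds. Suppose $T=\infty$ and $n\geq2$. In part (2), $M$ is parallel to a totally geodesic $\Hy^n$, so it has constant negative curvature. In part (3), $M$ is a contractible isoparametric submanifold of a horosphere, so it is affine and flat. Thus our alternative agrees with the flatness alternative of \cite{LY}, and it needs no modification for curves.

All $M_t$ have flat normal bundles in this case. This property is conformally invariant \cite[Lemma 2.6]{LY} and is preserved by smooth convergence in the closed ball. So the limit in part (4) has flat normal bundle in $\partial\Hy^m$. This recovers \cite[Theorem 1.1]{LY}.
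\end{rmk}

\begin{rmk}\label{sharp}
Basic mean curvature is necessary for the MCF of all regular leaves to move through leaves. It cannot be omitted from Theorem \ref{structure} either. Take a complete curve in $\Hy^2$ whose geodesic curvature is non-constant and at most $1/2$ in absolute value. Its parallel curves form a Riemannian foliation with closed leaves. None of them is a geodesic or a horocycle, since otherwise all of them would have constant curvature.
\end{rmk}

\end{document}
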